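\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{agreement}[theorem]{Agreement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Conf}{\mathrm{Conf}}
\DeclareMathOperator*{\colim}{colim}
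\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\depth}{depth}

\title{Operads of partial interchange and their stabilisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study objects with several homotopy coherent multiplications which interchange only along the faces of a simplicial complex $K$. They are the algebras of a colimit of little cubes operads, and we realise this colimit inside the Fulton--MacPherson operad. We prove that the effect of enlarging $K$ is detected entirely by binary operations.

As an application we find all finite complexes for which the Eckmann--Hilton argument goes through. On weak $n$-categories the multiplications merge into a single symmetric one if and only if the Stanley--Reisner ring of $K$ has depth at least $n+2$ over every field and, when $n\ge 1$, the complex is simply connected. The Baez--Dolan stabilisation theorem is the case of a simplex. For complexes of vector spaces the answer depends on the characteristic.
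\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

The additivity theorem of Dunn \cite{Dun88}, in the form given to it by Lurie \cite[Theorem 5.1.2.2]{Lur17}, identifies an algebra of the little $k$-cubes operad $E_k$ with an object carrying $k$ coherently interchanging associative multiplications. If the object is a weak $n$-category and $k\ge n+2$, these multiplications merge into a single symmetric one. This is the stabilisation hypothesis of Baez and Dolan \cite{BD95}. Versions of it were proved by Simpson \cite{Sim98}, Lurie \cite{Lur17}, Gepner and Haugseng \cite{GH15}, Batanin \cite{Bat17}, and Batanin and White \cite{BW22}. Schlank and Yanovski \cite{SY19} extended the underlying Eckmann--Hilton argument to tensor products of arbitrary reduced operads.

Coherent interchange consists of a large amount of data. For sets it is one equation for each pair of multiplications. For categories each pair carries an isomorphism, which gives rise to a braiding \cite{JS93}, and each triple is subject to an axiom (compare \cite{BFSV03}). In general there is a coherence datum for every subset of the multiplications. The operadic results above assume that all of these data are present.

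Recently Cheng and Corner \cite{CC26} gave an algebraic higher-order version of the argument, organised on what they call the Eckmann--Hilton sphere. In \cite[Section 5.3]{CC26} they propose to pass to $k$ monoidal structures on an $n$-category, where they expect symmetry for $k\ge n+2$, and they name weak interchange as a further direction. When all coherence data are supplied, this expectation follows from additivity and stabilisation. But once interchange is weak, the data for pairs no longer determine the data for larger subsets. This leaves the following problem: \emph{which of the coherence data does the Eckmann--Hilton argument need?}

In this paper we solve this problem for every pattern of data. The subsets for which coherence is supplied form a simplicial complex $K$, and the resulting structure is governed by the operad
$$E_K=\colim_{\sigma\in K}E_{\sigma},$$
where $E_\sigma$ is the operad of little cubes in $\RR^\sigma$. The formulation in terms of $K$ is ours, and we do not know of earlier work on these operads when $K$ is not a simplex. Colimits of operads are not formed arity by arity, so the higher operations of $E_K$ are complicated. Our main result (Theorem \ref{comparison}) says that they never produce a new obstruction. For any inclusion $K\subset L$ and any localisation of spaces defined by a symmetric monoidal $\infty$-category, the map $E_K\to E_L$ is a local equivalence in all arities as soon as it is one in arity two.

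The space of binary operations of $E_K$ is a union of coordinate spheres, and it splits according to the links of $K$. These links also compute the local cohomology of the Stanley--Reisner ring $\kk[K]$. We deduce that the number $k$ in the inequality $k\ge n+2$ has to be replaced by the \emph{depth} of $\kk[K]$, together with a condition on the fundamental group (Theorem \ref{depth}). In particular, the validity of the Eckmann--Hilton argument depends only on the topological space $|K|$, and not on its triangulation.

\begin{remark*}
Strict interchange behaves differently. It is a condition on pairs, and Fiedorowicz and Vogt \cite{FV15} showed that for cofibrant operads it already produces full additivity. Lax interchange, in which the comparison maps need not be invertible \cite{BFSV03}, is not treated in this paper.
\end{remark*}

The paper has three parts. Part \ref{part:general} collects general facts. In Section \ref{sec:equivalences} we discuss the maps of spaces which a symmetric monoidal $\infty$-category regards as equivalences, and in Section \ref{sec:joins} we prove two lemmas on unions and joins.

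Part \ref{part:operads} is devoted to the operads $E_K$. In Section \ref{sec:operad} we construct an explicit model inside the Fulton--MacPherson operad. In Section \ref{sec:comparison} we prove the Comparison Theorem. The proof has two steps. We first split the arity-wise colimit of the operads $E_\sigma$, and then pass to the operadic colimit by induction over trees.

Part \ref{part:stabilisation} contains the applications. We prove the Stabilisation Theorem and express it in terms of depth. We then show that pairwise weak interchange never forces symmetry on categories, however many monoidal structures are given. We also exhibit a system of six multiplications for which the linear Eckmann--Hilton argument works exactly in characteristic different from two.

\part{Some general homotopy theory}\label{part:general}

In this part we fix our conventions and prove the lemmas which do not involve the complex $K$. Limits and colimits are understood in the homotopical sense, unless we call them strict or speak of unions.

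\section{Equivalences relative to a monoidal category}\label{sec:equivalences}

\subsection{$\CC$-equivalences}

Let $\CC$ be a presentably symmetric monoidal $\infty$-category with unit $I$. Thus $\CC$ is presentable and its tensor product preserves colimits in each variable. The functor $Z\mapsto Z\otimes I$ from spaces to $\CC$ preserves colimits and takes products to tensor products. By a \emph{category under $\CC$} we mean a presentably symmetric monoidal $\infty$-category $\DD$ with a colimit preserving symmetric monoidal functor $\CC\to\DD$.

\begin{definition}
A map of spaces $f$ is a \emph{$\CC$-equivalence} if $f\otimes I$ is an equivalence. A space $Z$ is \emph{$\CC$-acyclic} if $Z\to\pt$ is a $\CC$-equivalence.
\end{definition}

The class of $\CC$-equivalences has the two out of three property. It is closed under retracts, finite products, cobase change, and colimits in the $\infty$-category of arrows. It follows that the cofibre of a $\CC$-equivalence is $\CC$-acyclic, and that so is any retract of a $\CC$-acyclic space. We use these facts without further comment.

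\begin{example}\label{three}
Let $n\ge0$.
\begin{enumerate}
\item Let $\CC$ be the cartesian $\infty$-category of $n$-types. The $\CC$-equivalences are the maps which become equivalences after $n$-truncation. The $\CC$-acyclic spaces are the $n$-connected ones.
\item Let $\CC$ be the cartesian $\infty$-category of weak $n$-categories \cite{Rez10}. It contains the $n$-types as a full subcategory closed under colimits and products. So the $\CC$-equivalences are the same as in (1).
\item Let $\kk$ be a field and let $\CC=D_{[0,n]}(\kk)$ be the $\infty$-category of complexes with homology in degrees $0,\ldots,n$, with the truncated tensor product. The $\CC$-equivalences are the maps inducing isomorphisms on $H_i(-;\kk)$ for $i\le n$.
\end{enumerate}
\end{example}

\begin{remark}
The idea of stating stabilisation relative to a localisation of homotopy types appears in \cite{BW22}, where the localisations come from Grothendieck's fundamental localisers.
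\end{remark}

\subsection{Change of operad}

We call a topological operad $P$ \emph{reduced} if $P(0)$ and $P(1)$ are points. We write $\Alg_P(\DD)$ for the $\infty$-category of algebras in $\DD$ of the associated $\infty$-operad. The next proposition is standard.

\begin{proposition}\label{change}
Let $\phi:P\to Q$ be a map of reduced operads.
\begin{enumerate}
\item If every $\phi(m)$ is a $\CC$-equivalence, then $\phi^*:\Alg_Q(\DD)\to\Alg_P(\DD)$ is an equivalence for every $\DD$ under $\CC$.
\item If $\phi^*$ is an equivalence for every $\DD$ under $\CC$, then $\phi(2)$ is a $\CC$-equivalence. For the categories of Example \ref{three} it is enough to assume this for $\DD=\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
The forgetful functor $\Alg_P(\DD)\to\DD$ is monadic, and its monad is
$$T_P(X)=\coprod_{m\ge0}\bigl(P(m)\otimes X^{\otimes m}\bigr)_{h\Sigma_m}$$
\cite[Sections 3.1.3, 3.2.2 and 3.2.3]{Lur17}. By \cite[Corollary 4.7.3.16]{Lur17}, the functor $\phi^*$ is an equivalence if and only if $T_P(X)\to T_Q(X)$ is an equivalence for all $X$. A $\CC$-equivalence is also a $\DD$-equivalence, so (1) follows.

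For (2), let $\DD$ be the category of objects of $\CC$ graded by pairs of nonnegative integers, with the convolution product. Let $X$ consist of one copy of $I$ in degree $(1,0)$ and one in degree $(0,1)$. In degree $(1,1)$ the map $T_P(X)\to T_Q(X)$ is $\phi(2)\otimes I$.

If we take $\DD=\CC$ and $X=I\sqcup I$ instead, then $T_P(X)\to T_Q(X)$ is a coproduct of maps, one of which is $\phi(2)\otimes I$. For $n$-types and for $D_{[0,n]}(\kk)$, a coproduct of maps is an equivalence only if each summand is. The case of weak $n$-categories follows by restricting to the algebras whose underlying object is an $n$-type.
\end{proof}

\section{Unions and joins}\label{sec:joins}

\subsection{Unions of semialgebraic sets}

A finite family of closed semialgebraic subsets of a compact semialgebraic set can be triangulated simultaneously \cite[Theorem 9.2.1]{BCR98}. In particular, the union of two such subsets is their homotopy pushout over their intersection. We need the following form of the projection lemma.

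\begin{lemma}\label{union}
Let $q\mapsto X_q$ be an order preserving family of closed semialgebraic subsets of a compact semialgebraic set, indexed by a finite poset. Suppose that for each point $x$ of the union there is a least $q$ with $x\in X_q$. Then the map $\colim_q X_q\to\bigcup_qX_q$ is an equivalence.
\end{lemma}

\begin{proof}
Choose a triangulation in which each $X_q$ is a subcomplex. An open simplex $e$ of the union has a least index $q(e)$, and it lies in $X_q$ exactly when $q\ge q(e)$. So the diagram is built by attaching one free cell at $q(e)$ for each $e$. It is therefore projectively cofibrant, and its strict colimit is the union.
\end{proof}

\subsection{Joins with configuration spaces}

The join $Y*Z$ is the pushout of $Y\leftarrow Y\times Z\to Z$. Thus $Y*\emptyset\simeq Y$ and $Y*\pt\simeq\pt$. We write $\Conf_m(\RR^d)$ for the space of ordered configurations of $m$ distinct points in $\RR^d$.

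\begin{lemma}\label{join}
Let $d\ge1$, and let $Y$ be a finite product of spaces $\Conf_{m_i}(\RR^d)$.
\begin{enumerate}
\item If $f:Z\to Z'$ is a map such that $S^{d-1}*f$ is a $\CC$-equivalence, then $Y*f$ is a $\CC$-equivalence.
\item If $S^{d-1}*Z$ is $\CC$-acyclic, then so is $Y*Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a space $Y$ \emph{good} if $Y*f$ is a $\CC$-equivalence. Contractible spaces and $S^{d-1}$ are good. The functor $-*Z$ preserves pushouts, so a finite wedge of good spaces is good.

Let $E\to B$ be a fibration which has a section, and suppose that $B$ and all fibres $E_b$ are good. We claim that $E$ is good. Put
$$E*_BZ=\colim_{b\in B}\,(E_b*Z).$$
This is the pushout of $E\leftarrow E\times Z\to B\times Z$. Hence $E*Z$ is the pushout of $E*_BZ\leftarrow B\times Z\to Z$, and the same holds with $B$ in place of $E$. The section gives a map $B*_BZ\to E*_BZ$ under $B\times Z$. By the pasting lemma for pushouts,
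$$E*Z\simeq (B*Z)\sqcup_{B*_BZ}(E*_BZ),$$
naturally in $Z$. The map $f$ induces a $\CC$-equivalence on each of the three terms on the right, which proves the claim.

The map $\Conf_m(\RR^d)\to\Conf_{m-1}(\RR^d)$ which forgets the last point is a fibre bundle \cite{FN62}. Its fibre is equivalent to a wedge of $m-1$ spheres $S^{d-1}$. It has a section, given by adding a point far out along the first axis. Forgetting one point at a time, we obtain (1). Statement (2) is (1) for the map $Z\to\pt$.
\end{proof}

\part{Operads of partial interchange}\label{part:operads}

In this part we construct the operad attached to a simplicial complex and prove the Comparison Theorem.

\section{The operad of a simplicial complex}\label{sec:operad}

\subsection{Complexes and links}

By a \emph{complex} $K$ we mean a family of finite subsets of $\NN=\{1,2,\ldots\}$ which contains $\emptyset$ and is closed under taking subsets. We regard $K$ as a poset, and we write $|K|$ for its usual geometric realisation. The complex of all finite subsets of $\NN$ is denoted by $\Delta^\infty$.

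For $\sigma\in K$ we write $\lk_K\sigma$ for the realisation of the link
$$\{\tau : \tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in K\}.$$
It is equivalent to the classifying space of the poset of faces of $K$ which strictly contain $\sigma$. Let $S(\sigma)$ be the unit sphere of $\RR^\sigma$.

\begin{definition}
The \emph{local type} of $K$ at a face $\sigma$ is the space
$$\Lambda_K(\sigma)=S(\sigma)*\lk_K\sigma .$$
If $\sigma\notin K$ we put $\Lambda_K(\sigma)=\pt$.
\end{definition}

Thus $\Lambda_K(\emptyset)=|K|$. For a nonempty face, $\Lambda_K(\sigma)$ is the $|\sigma|$-fold unreduced suspension of the link, and we give it the base point of $S(\sigma)$ with all coordinates equal and positive. An inclusion $K\subset L$ induces maps $\Lambda_K(\sigma)\to\Lambda_L(\sigma)$. For $\sigma\in L\setminus K$ this map is the base point.

\subsection{The Fulton--MacPherson operad}

Let $\sigma$ be a finite set. For $m\ge2$ let $C_\sigma(m)$ be the quotient of $\Conf_m(\RR^\sigma)$ by translations and positive dilations, and let $F_\sigma(m)$ be its Fulton--MacPherson compactification. Both are empty if $\sigma=\emptyset$. Put $F_\sigma(0)=F_\sigma(1)=\pt$.

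By a \emph{tree} with $m$ leaves we mean a rooted tree with leaves labelled by $1,\ldots,m$, in which each vertex $v$ has $|v|\ge2$ inputs. Recording the leaves above each inner edge identifies such trees with the nested families of subsets $A\subset\{1,\ldots,m\}$ with $2\le|A|<m$.

We use the following facts, for which see \cite{Sal01} and \cite[Chapter 5]{LV14}.
\begin{enumerate}
\item[(F1)] The spaces $F_\sigma(m)$ form a reduced operad of compact semialgebraic sets with semialgebraic structure maps, and $\Sigma_m$ acts freely on $F_\sigma(m)$. Composition with the operation of arity zero forgets a point. An inclusion $\sigma\subset\tau$ induces a closed embedding of operads $F_\sigma\subset F_\tau$.
\item[(F2)] Each point of $F_\sigma(m)$, $m\ge2$, is the composite along a unique tree of unique configurations $x_v\in C_\sigma(|v|)$. In other words, the part of $F_\sigma$ of positive arity is, as an operad in sets, free on the spaces $C_\sigma(m)$.
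\item[(F3)] Composition along a tree $T$ embeds $\prod_vF_\sigma(|v|)$ in $F_\sigma(m)$ as a closed subset. This subset consists of the points whose tree, viewed as a nested family, contains $T$.
\item[(F4)] The map $\Conf_m(\RR^\sigma)\to F_\sigma(m)$ is a homotopy equivalence. The operad $F_\sigma$ is a model of the little cubes operad $E_\sigma$, compatibly with the inclusions $\sigma\subset\tau$.
\end{enumerate}

\subsection{Operations supported on a complex}

The \emph{support} of a configuration $x\in C_V(m)$ is the set of coordinates which are not constant on $x$. It is the least subset $\sigma\subset V$ such that $x\in C_\sigma(m)$.

\begin{definition}
Let $K$ be a finite complex with vertices in a finite set $V$. We define $F_K(m)\subset F_V(m)$ to be the set of points such that each configuration $x_v$ of (F2) has its support in $K$.
\end{definition}

Different vertices of the tree may have different supports. The subsets $F_K(m)$ are closed under composition. They are also closed under forgetting a point, since this either removes a vertex or decreases a support. So $F_K$ is a reduced operad. The space $F_K(m)$ is a finite union of subsets of the form $\prod_vF_{\sigma_v}(|v|)$ with $\sigma_v\in K$, and so it is compact and semialgebraic. In arity two we have
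\begin{equation}\label{binary}
F_K(2)=\bigcup_{\sigma\in K}S(\sigma).
\end{equation}
This is a subcomplex of the boundary of the cross-polytope in $\RR^V$. When $K$ is a simplex with $k$ vertices, it is the whole $(k-1)$-sphere.

\begin{agreement}\label{infinite}
An infinite complex $K$ is the increasing union of its full subcomplexes on $\{1,\ldots,N\}$. We define $F_K$, and the auxiliary spaces introduced below, as the corresponding increasing unions with the colimit topology. These unions are taken along closed cofibrations, so they are homotopy colimits, and they commute with finite products and with colimits. For this reason we prove our decomposition formulas for finite $K$, naturally in $K$, and use them for all $K$.
\end{agreement}

We write $\Alg_K(\DD)$ for $\Alg_{F_K}(\DD)$.

\subsection{The universal property}

The next proposition explains what an $F_K$-algebra is. The proofs in Sections \ref{sec:comparison} and \ref{sec:stab} concern the explicit operad $F_K$ and do not depend on it.

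\begin{proposition}\label{colimit}
The operad $F_K$ is the colimit of the diagram $\sigma\mapsto F_\sigma$, $\sigma\in K$, in the $\infty$-category of $\infty$-operads. Consequently
$$\Alg_K(\DD)\simeq\lim_{\sigma\in K^{op}}\Alg_{E_\sigma}(\DD).$$
\end{proposition}

\begin{proof}
We may assume that $K$ is finite. Write $P_+$ for the part of positive arity of an operad $P$. We adapt Salvatore's proof \cite{Sal01} that $(F_\sigma)_+$ is cofibrant.

We first show that $(F_K)_+\to(F_L)_+$ is a cofibration of topological operads for any finite complexes $K\subset L$. Let $P^m\subset(F_L)_+$ be the suboperad generated by $(F_K)_+$ and by the operations of arity at most $m$. Then $P^1=(F_K)_+$, and in each arity the sequence $P^m$ stabilises at $(F_L)_+$. For $m\ge2$ the subset $P^{m-1}(m)\subset F_L(m)$ is the union of $F_K(m)$ and the decomposable points. It is closed, semialgebraic and $\Sigma_m$-invariant. By triangulating the quotient we see that this inclusion is a relative free $\Sigma_m$-cell complex.

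Let $Q$ be the operad obtained from $P^{m-1}$ by attaching free operations along this inclusion. The map $Q\to P^m$ is bijective by (F2). In each arity $Q$ is the image of a finite union of compact spaces, and $P^m$ is Hausdorff. So $Q\cong P^m$, and our claim follows.

By (F2) and the same compactness argument, $(F_K)_+$ is the strict colimit of the operads $(F_\sigma)_+$. Applied to the boundary of a face $\sigma$, this identifies the latching map of the diagram at $\sigma$ with $(F_{\partial\sigma})_+\to(F_\sigma)_+$. We have just shown that this map is a cofibration.

Operads with $P(0)=\pt$ carry a model structure with arity-wise weak equivalences, in which strict colimits and cofibrations are created by the functor $P\mapsto P_+$ \cite[Part II, Section 8.4]{Fre17}. Our diagram is cofibrant in this structure, and so $F_K$ is its homotopy colimit among such operads.

These operads model the unital $\infty$-operads equipped with an essentially surjective base point. This follows from the rectification of $\infty$-operads \cite{CM13,CHH18} and the comparison of strict and homotopy units \cite{FTW18,Moe21}. Unital $\infty$-operads are closed under colimits \cite[Section 2.3.1]{Lur17}. Since the poset $K$ has an initial object, forgetting the base point preserves colimits over $K$. This completes the proof.
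\end{proof}

By additivity, an $F_K$-algebra is therefore a pointed object with one associative multiplication for each vertex of $K$. The point is their common unit, and the multiplications belonging to any one face interchange coherently.

\section{Comparison theorem}\label{sec:comparison}

\subsection{Statement of the theorem}

\begin{theorem}\label{comparison}
Let $K\subset L$ be complexes and let $\CC$ be a presentably symmetric monoidal $\infty$-category. The following conditions are equivalent:
\begin{enumerate}
\item The map $F_K(2)\to F_L(2)$ is a $\CC$-equivalence;
\item The map $\Lambda_K(\sigma)\to\Lambda_L(\sigma)$ is a $\CC$-equivalence for every $\sigma\in L$, including $\sigma=\emptyset$;
\item The map $F_K(m)\to F_L(m)$ is a $\CC$-equivalence for every $m$;
\item The functor $\Alg_L(\DD)\to\Alg_K(\DD)$ is an equivalence for every $\DD$ under $\CC$.
\end{enumerate}
For the categories of Example \ref{three} they are also equivalent to the single case $\DD=\CC$ of \textup{(4)}.
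\end{theorem}

Subsections \ref{splitting} and \ref{trees} contain two decomposition formulas which do not involve $\CC$. We finish the proof in Subsection \ref{end}.

\subsection{Splitting of the arity-wise colimit}\label{splitting}

Fix a sequence $\mm=(m_1,\ldots,m_s)$ with $s\ge1$ and all $m_i\ge2$. Put
$$U_K(\mm)=\bigcup_{\sigma\in K}\ \prod_{i=1}^sF_\sigma(m_i).$$
Here one face $\sigma$ has to contain all the supports at once. The least such face is the union of the supports. So Lemma \ref{union} shows that $U_K(\mm)$ is the colimit over $K$ of these products.

Let $M=\prod_i\RR^{m_i}/\RR(1,\ldots,1)$. By a \emph{wall} of $M$ we mean a hyperplane on which two coordinates of the same factor agree. For a finite set $\sigma$ let
$$G(\sigma)=\{(x_j)_{j\in\sigma}\in M^\sigma : \text{no wall contains all the }x_j\}.$$
This is the quotient of $\prod_i\Conf_{m_i}(\RR^\sigma)$ by translations in each factor. In particular, $G(\emptyset)$ is empty. Extension by zero makes $G$ a functor of $\sigma$, and (F4) gives
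$$U_K(\mm)\simeq\colim_{\sigma\in K}G(\sigma).$$
Choose a vector $\xi\in M$ which lies on no wall. For $\sigma\neq\emptyset$ we take $(\xi,\ldots,\xi)$ as the base point of $G(\sigma)$.

\begin{proposition}\label{split}
There is a pushout square of spaces, natural in $K$,
$$\xymatrix{
\displaystyle\coprod_{\emptyset\ne\sigma\in K}\pt\ar[r]\ar[d]&\displaystyle\coprod_{\emptyset\ne\sigma\in K}G(\sigma)*\lk_K\sigma\ar[d]\\
|K|\ar[r]&U_K(\mm),}$$
in which the top map is given by the base points.
\end{proposition}

\begin{proof}
We define several subdiagrams of $G$. Let $R=\RR_{\ge0}\,\xi$ and put
$$G^+(\tau)=\{x\in G(\tau): x_j\in R\text{ for all }j\in\tau\}.$$
This is an orthant with its origin removed. So it is contractible if $\tau\ne\emptyset$, and empty if $\tau=\emptyset$. For a nonempty $\sigma$ and for $\tau\supset\sigma$ put
$$H_\sigma(\tau)=G^+(\tau),\qquad N_\sigma(\tau)=\{x\in G(\tau):x_j\in R\text{ for all }j\in\tau\setminus\sigma\}.$$
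Let both $H_\sigma(\tau)$ and $N_\sigma(\tau)$ be empty if $\tau\not\supset\sigma$.

We have $N_\sigma(\sigma)=G(\sigma)$. If $\tau$ strictly contains $\sigma$, then
$$N_\sigma(\tau)\cong\{(x,t)\in M^\sigma\times\RR_{\ge0}^{\tau\setminus\sigma}: t\ne0\text{ or }x\in G(\sigma)\}.$$
This space is contractible: first move $t$ linearly to $(1,\ldots,1)$, and then move $x$ linearly to $0$.

The inclusions give a strictly commutative square of diagrams
\begin{equation}\label{diagrams}
\vcenter{\xymatrix{
\coprod_{\sigma\ne\emptyset}H_\sigma\ar[r]\ar[d]&\coprod_{\sigma\ne\emptyset}N_\sigma\ar[d]\\
G^+\ar[r]&G.}}
\end{equation}
At $\tau=\emptyset$ all four corners are empty. At a nonempty $\tau$ the summands with $\sigma\not\subset\tau$ are empty, and the top map is an equivalence on the summands with $\sigma\subsetneq\tau$. On the remaining summand $\sigma=\tau$ the top map coincides with the bottom map. Hence (\ref{diagrams}) is a homotopy pushout at every $\tau$.

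Now take colimits over $K$. The colimit of $G^+$ is the classifying space of the poset of nonempty faces, which is $|K|$. If $\sigma\notin K$, then $H_\sigma$ and $N_\sigma$ are empty on $K$. If $\sigma\in K$, they are supported on the poset of faces containing $\sigma$. This poset has an initial object, so the colimit of $H_\sigma$ is contractible.

It remains to compute the colimit of $N_\sigma$. On the faces containing $\sigma$, let $J$ be the diagram which is empty at $\sigma$ and is a point elsewhere. Its colimit is $\lk_K\sigma$. The diagram $N_\sigma$ has the value $G(\sigma)$ at $\sigma$ and is contractible elsewhere. So it is the pushout of
$$G(\sigma)\longleftarrow G(\sigma)\times J\longrightarrow J,$$
where $G(\sigma)$ stands for a constant diagram. Its colimit is thus $G(\sigma)*\lk_K\sigma$.

None of these diagrams depends on $K$, so the resulting square is natural in $K$.
\end{proof}

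\begin{remark}
This is a splitting in the style of the wedge lemma of Ziegler and \v{Z}ivaljevi\'c \cite{ZZ93} and of the decompositions of polyhedral products in \cite{BBCG10}. For $\mm=(2)$ it is the formula of Bj\"orner, Wachs and Welker \cite{BWW05} for the complex obtained by doubling every vertex. We have given a direct proof because we need naturality in $K$.
\end{remark}

\subsection{Decomposition along trees}\label{trees}

Fix $m\ge2$. Let $\mathcal{T}_m$ be the poset of trees with $m$ leaves and at least two vertices, ordered by reverse inclusion of nested families. For $T\in\mathcal{T}_m$ put
$$F_K(T)=\prod_vF_K(|v|),\qquad U_K(T)=U_K\bigl((|v|)_v\bigr),$$
where $v$ runs over the vertices of $T$. By (F3) these are closed subsets of $F_K(m)$. They are the intersections of $F_K(m)$ and of $U_K(m)=\bigcup_\sigma F_\sigma(m)$ with the set of points whose tree contains $T$. In particular, they are functors of $T$.

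\begin{proposition}\label{recursion}
There is a pushout square of spaces, natural in $K$,
$$\xymatrix{
\displaystyle\colim_{T\in\mathcal{T}_m}U_K(T)\ar[r]\ar[d]&U_K(m)\ar[d]\\
\displaystyle\colim_{T\in\mathcal{T}_m}F_K(T)\ar[r]&F_K(m).}$$
\end{proposition}

\begin{proof}
Let $\partial F_K(m)$ be the closed subset of points whose tree has at least two vertices. Any other point of $F_K(m)$ is a single configuration with support in $K$, and so it lies in $U_K(m)$. Thus $F_K(m)$ is the union of the closed semialgebraic subsets $\partial F_K(m)$ and $U_K(m)$. It is therefore their homotopy pushout over their intersection.

The space $\partial F_K(m)$ is the union of the $F_K(T)$, and its intersection with $U_K(m)$ is the union of the $U_K(T)$. In both cases the least index of a point is its own tree. Lemma \ref{union} identifies these two unions with the colimits in the square.
\end{proof}

\subsection{End of proof of Comparison Theorem}\label{end}

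\begin{proof}[Proof of Theorem \ref{comparison}]
Proposition \ref{change} gives the implications (3)$\Rightarrow$(4) and (4)$\Rightarrow$(1), as well as the last sentence of the theorem.

We prove (1)$\Rightarrow$(2). Apply Proposition \ref{split} to $\mm=(2)$. Then $U_K(2)=F_K(2)$ and $G(\sigma)=\RR^\sigma\setminus\{0\}$. So $F_K(2)$ is obtained from $|K|$ by attaching each space $\Lambda_K(\sigma)$, $\emptyset\ne\sigma\in K$, at its base point.

Collapsing all the attached spaces to their base points gives a natural retraction onto $|K|$. For a fixed nonempty $\sigma$, collapsing $|K|$ and all the other attached spaces gives a natural map
$$p_\sigma:F_K(2)\to\Lambda_K(\sigma),$$
which is a retraction if $\sigma\in K$. So for every $\sigma\in K$ the map $\Lambda_K(\sigma)\to\Lambda_L(\sigma)$ is a retract of $F_K(2)\to F_L(2)$, and hence is a $\CC$-equivalence.

If $\sigma\in L\setminus K$, then the retraction $p_\sigma:F_L(2)\to\Lambda_L(\sigma)$ is null on $F_K(2)$. So $\Lambda_L(\sigma)$ is a retract of the cofibre of $F_K(2)\to F_L(2)$. This cofibre is $\CC$-acyclic, and hence so is $\Lambda_L(\sigma)$. This proves (2).

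We now prove (2)$\Rightarrow$(3). We first claim that $U_K(\mm)\to U_L(\mm)$ is a $\CC$-equivalence for every $\mm$. By (2), the map $|K|\to|L|$ is a $\CC$-equivalence. For a nonempty $\sigma\in K$, the map
$$G(\sigma)*\lk_K\sigma\longrightarrow G(\sigma)*\lk_L\sigma$$
is a $\CC$-equivalence by (2) and Lemma \ref{join}(1). For $\sigma\in L\setminus K$, the space $G(\sigma)*\lk_L\sigma$ is $\CC$-acyclic by (2) and Lemma \ref{join}(2).

Let $U'$ be obtained from $|L|$ by attaching the spaces $G(\sigma)*\lk_L\sigma$ for the nonempty $\sigma\in K$ only. By Proposition \ref{split} our map factors as
$$U_K(\mm)\longrightarrow U'\longrightarrow U_L(\mm).$$
The first map is a pushout of $\CC$-equivalences in the $\infty$-category of arrows. The second is a cobase change of the coproduct of the $\CC$-equivalences $\pt\to G(\sigma)*\lk_L\sigma$, $\sigma\in L\setminus K$. This proves the claim.

Finally we use induction on $m$. The cases $m\le1$ are trivial. Let $m\ge2$ and compare the squares of Proposition \ref{recursion} for $K$ and for $L$. By the claim, the maps $U_K(m)\to U_L(m)$ and $U_K(T)\to U_L(T)$ are $\CC$-equivalences. Every vertex of a tree $T\in\mathcal{T}_m$ has fewer than $m$ inputs. So $F_K(T)\to F_L(T)$ is a finite product of $\CC$-equivalences, by the inductive hypothesis. We thus have $\CC$-equivalences on three corners of the square, and hence on the fourth.
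\end{proof}

\part{Stabilisation}\label{part:stabilisation}

In this part we apply the Comparison Theorem to the Eckmann--Hilton argument.

\section{Stabilisation for partial interchange}\label{sec:stab}

\subsection{The Stabilisation Theorem}

Let $\CAlg(\DD)$ be the $\infty$-category of commutative algebras in $\DD$. We say that a complex $K$ is \emph{stable in $\DD$} if the restriction functor $\CAlg(\DD)\to\Alg_K(\DD)$ is an equivalence. This means that every system of multiplications interchanging along $K$ comes from a unique commutative multiplication, and likewise for morphisms.

\begin{theorem}\label{stabilisation}
For a complex $K$ the following conditions are equivalent:
\begin{enumerate}
\item $K$ is stable in every category under $\CC$;
\item The space $F_K(2)$ is $\CC$-acyclic;
\item The space $|K|$ and the spaces $\Sigma^{|\sigma|}\lk_K\sigma$, for all nonempty $\sigma\in K$, are $\CC$-acyclic.
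\end{enumerate}
For the categories of Example \ref{three} they are also equivalent to stability in $\CC$ itself.
\end{theorem}

\begin{proof}
Apply Theorem \ref{comparison} to $L=\Delta^\infty$. The spaces $F_L(m)\simeq\colim_N\Conf_m(\RR^N)$ are contractible, so $\Alg_L(\DD)\simeq\CAlg(\DD)$. All links of $L$ are contractible, and hence so are all the spaces $\Lambda_L(\sigma)$.
\end{proof}

\begin{corollary}\label{invariance}
A finite complex $K$ is stable in every category under $\CC$ if and only if $|K|$ is $\CC$-acyclic and the cofibre of $|K|\setminus\{x\}\to|K|$ is $\CC$-acyclic for every point $x$. In particular, this property depends only on the homeomorphism type of $|K|$.
\end{corollary}

\begin{proof}
A point $x$ in the interior of a face $\sigma$ has a neighbourhood which is a cone on $\partial\sigma*\lk_K\sigma$. So the cofibre in question is the unreduced suspension of this join, which is $\Lambda_K(\sigma)$.
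\end{proof}

\subsection{Stabilisation and depth}

Let $K$ be a finite complex and $\kk$ a field. The Stanley--Reisner ring $\kk[K]$ is the polynomial ring on the vertices of $K$ modulo the monomials whose support is not a face. Hochster's formula for local cohomology \cite[Theorem II.4.1]{Sta96} shows that $\depth\kk[K]\ge d$ if and only if
\begin{equation}\label{hochster}
\widetilde H_i(\lk_K\sigma;\kk)=0\quad\text{for all }\sigma\in K\text{ and all }i\le d-|\sigma|-2.
\end{equation}
Here the empty space has reduced homology $\kk$ in degree $-1$.

\begin{theorem}\label{depth}
Let $K$ be a finite complex and let $n\ge0$.
\begin{enumerate}
\item The complex $K$ is stable in $D_{[0,n]}(\kk)$ if and only if $\depth\kk[K]\ge n+2$.
\item The complex $K$ is stable in weak $n$-categories if and only if $\depth\kk[K]\ge n+2$ for every field $\kk$ and, when $n\ge1$, the space $|K|$ is simply connected. In this case $K$ is stable in every symmetric monoidal $\infty$-category with $n$-truncated mapping spaces.
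\end{enumerate}
\end{theorem}

\begin{proof}
We have $\widetilde H_j(\Lambda_K(\sigma))\cong\widetilde H_{j-|\sigma|}(\lk_K\sigma)$. So condition (\ref{hochster}) for $d=n+2$ says that all the spaces $\Lambda_K(\sigma)$, $\sigma\in K$, have vanishing reduced $\kk$-homology in degrees at most $n$. Now (1) follows from Theorem \ref{stabilisation}.

By the same theorem, $K$ is stable in weak $n$-categories if and only if all the spaces $\Lambda_K(\sigma)$ are $n$-connected. This implies the conditions in (2).

Conversely, assume these conditions. The spaces $\Lambda_K(\sigma)$ are finite complexes, so their reduced integral homology vanishes in degrees at most $n$. For $n=0$ nothing more is needed. Let $n\ge1$. The space $\Lambda_K(\emptyset)=|K|$ is simply connected by assumption. For $\sigma\ne\emptyset$, the space $\Lambda_K(\sigma)$ is a suspension with $\widetilde H_0=\widetilde H_1=0$. It is therefore the suspension of a nonempty connected space, and so it is simply connected. By the Hurewicz theorem all the spaces $\Lambda_K(\sigma)$ are $n$-connected.

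For the last assertion we may assume, after enlarging the universe, that the $\infty$-category is small. It is then a full symmetric monoidal subcategory of its presheaves of $n$-types with Day convolution. The latter is a category under $n$-types, so $K$ is stable in it. The equivalence preserves underlying objects, and hence restricts to the subcategory.
\end{proof}

If $K$ is a simplex with $k$ vertices, then $\kk[K]$ is a polynomial ring of depth $k$, and Theorem \ref{depth} is the Baez--Dolan stabilisation theorem with its sharp bound $k\ge n+2$. More generally, a simply connected complex of dimension $k-1$ which is Cohen--Macaulay over every field is stable in the same range as $E_k$.

\begin{remark}
Munkres \cite{Mun84} proved that $\depth\kk[K]$ depends only on the space $|K|$. Corollary \ref{invariance} is the counterpart of his theorem for an arbitrary $\CC$.
\end{remark}

\subsection{Examples and applications}

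We begin with the case in which all subsets of a given size are treated alike.

\begin{corollary}\label{skeleta}
Let $1\le r\le k$. Systems of $k$ monoidal structures on a weak $n$-category, with coherent interchange for all subsets of at most $r$ of them, are equivalent to symmetric monoidal structures if and only if $r\ge n+2$.
\end{corollary}

\begin{proof}
By (\ref{binary}), the space $F_K(2)$ is the $(r-1)$-skeleton of the boundary of the $k$-dimensional cross-polytope. It is $(r-2)$-connected and has nonzero reduced homology in degree $r-1$. Now apply Theorem \ref{stabilisation}.
\end{proof}

So with weak interchange the relevant number is $r$, and adding more monoidal structures does not help. In particular, pairwise weak interchange does not suffice for any $n\ge1$. The Comparison Theorem also tells us which coherence data can be omitted when $K$ is not stable.

\begin{corollary}
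Let $K\subset L$ be finite complexes.
\begin{enumerate}
\item If $K$ contains all faces of $L$ with at most $n+2$ vertices, then $K$ and $L$ have the same algebras in weak $n$-categories.
\item The map $F_K\to F_L$ is a weak equivalence only if $K=L$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) the space $F_K(2)$ contains the $(n+1)$-skeleton of $F_L(2)$, so condition (1) of Theorem \ref{comparison} holds. For (2), let $\CC$ be the $\infty$-category of spaces. If $K\ne L$, some maximal face $\sigma$ of $L$ is not in $K$. Then $\Lambda_K(\sigma)$ is a point and $\Lambda_L(\sigma)=S^{|\sigma|-1}$, so condition (2) of that theorem fails.
\end{proof}

\begin{example}
For $n=0$, a finite complex is stable if and only if it is connected and has an edge. This is the classical Eckmann--Hilton argument, applied along the edges of a graph.

For $n=1$, a finite complex is stable in categories if and only if it is simply connected, the link of each vertex is nonempty and connected, and each edge lies in a triangle. Two triangles with a common edge form a stable complex. Two triangles with only a common vertex do not. Indeed, by Proposition \ref{colimit} an algebra of the latter complex is a monoidal category with two symmetries, and these need not agree.
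\end{example}

\begin{example}
Let $K$ be the six-vertex triangulation of the real projective plane. An algebra has six multiplications. All fifteen pairs interchange, and coherence is supplied for ten of the twenty triples. The local types at nonempty faces are $2$-spheres, so for $n=1$ the only possible obstruction is $|K|$ itself. Hence $K$ is stable in $D_{[0,1]}(\kk)$ if and only if $\kk$ has characteristic different from two. It is not stable in categories.
\end{example}

\begin{example}
Let $K$ be a triangulation of the Poincar\'e homology sphere. Then $\kk[K]$ has depth $4$ for every field, so $K$ is stable in $D_{[0,2]}(\kk)$ for every $\kk$. But $K$ is not stable even in ordinary categories, because $|K|$ is not simply connected. The suspension of $K$ is simply connected and has depth $5$. So it is stable in weak $3$-categories, although two of its vertices have links which are not simply connected.
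\end{example}

\end{document}
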